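\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newenvironment{pclaim}{\begin{proof}[Proof of Claim]}{\end{proof}}

\newcommand{\Li}{\mathcal L_\infty}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cc}{\mathfrak c}
\newcommand{\ep}{\varepsilon}
\newcommand{\nrm}[1]{\|#1\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Embeddings into Asplund $\mathcal L_\infty$-spaces]{A Bourgain--Pisier theorem without $\ell_1$\\ for non-separable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every weakly compactly generated Asplund space of density $\kappa$ embeds isometrically into an
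$\Li$-space with dual isomorphic to $\ell_1(\kappa)$, with a quotient having the Radon--Nikod\'ym property.
There are $\Li$-spaces of every density containing neither $c_0$ nor $\ell_1$. We also construct, in ZFC, an
Asplund space that embeds into no Asplund $\Li$-space. This answers two questions of J.~Lopez-Abad.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about how small an $\Li$-space containing a given Banach space can be. A space is
$\mathcal L_{\infty,\lambda}$ if each of its finite dimensional subspaces lies in another one that is
$\lambda$-isomorphic to some $\ell_\infty^n$, and it is $\Li$ if this holds for some $\lambda$. For a separable
space $X$ there are two kinds of answers. J.~Bourgain and G.~Pisier \cite{BP} found an $\Li$-space $Y\supseteq X$
such that $Y/X$ has the Radon--Nikod\'ym property (RNP) and the Schur property. Such a quotient is saturated
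with copies of $\ell_1$. D.~Freeman, E.~Odell and Th.~Schlumprecht \cite{FOS} proved that when $X^*$ is separable
one can avoid $\ell_1$ altogether and have $Y^*\simeq\ell_1$. If $X$ is reflexive, their space can be made
\emph{somewhat reflexive}: all its infinite dimensional subspaces contain infinite dimensional reflexive ones.
The first somewhat reflexive $\Li$-spaces are due to Bourgain and F.~Delbaen \cite{BD}.

J.~Lopez-Abad \cite{LA} removed separability from the Bourgain--Pisier theorem; see \cite{Pa} for recent work on
his spaces. He left two questions open: whether separability can also be removed from the theorem of \cite{FOS},
and whether there is any non-separable $\Li$-space containing neither $c_0$ nor $\ell_1$. We know of no later
answer to either of them, and we settle both.

Our main result, Theorem \ref{main}, eliminates the copies of $\ell_1$ from Lopez-Abad's theorem for weakly
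compactly generated (WCG) Asplund spaces, and in particular for all reflexive spaces. Such a space $X$, of any
density $\kappa$, embeds isometrically into a WCG space $Y$ with $Y^*\simeq\ell_1(\kappa)$ and with $Y/X$ having
the RNP. So the quotient keeps the RNP, and it is Asplund and somewhat reflexive instead of Schur. For an
arbitrary WCG space $X$ we still get a WCG $\Li$-space $Y$ with $Y/X$ having the RNP. The Schur property has to be
given up in both statements, since WCG Schur spaces are separable. The construction also yields somewhat reflexive
$\mathcal L_{\infty,1+\ep}$-spaces with the RNP of every density (Corollary \ref{cor}).

One would like to have the same embedding for all Asplund spaces. Theorem \ref{counter} shows that this is false:
some Asplund space of density $\cc$ embeds into no Asplund $\Li$-space, whatever the quotient. Thus the theorem of
\cite{FOS} holds for WCG Asplund spaces of all densities, but not for all Asplund spaces.

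The space $Y$ is obtained in two steps. First we cover the dual ball of $X$ by an inverse limit of scattered
compacta, and embed $X$ into a space of H\"older functions on this limit, for a tree-like distance. The
approximation by scattered compacta is suggested by a lemma of M.~Zippin \cite{Zi}. The computation of the dual
follows N.~J.~Kalton's duality for little Lipschitz spaces \cite{Ka}, together with the classical multiscale
expansion of H\"older functions (compare \cite{AACD} for doubling spaces). The second step adds functionals that
force the RNP on the quotient. It is an augmentation in the spirit of \cite{FOS}, with chains of functionals as in
\cite{BD,AH}, a smallness constraint reminiscent of \cite{AGM}, and a martingale estimate as in \cite{BP}. The new
point is that the finite sets of the Bourgain--Delbaen scheme are replaced by Eberlein compacta, and that the
extension operators are uniformly bounded only on prescribed weakly compact sets.

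The counterexample is built over a refinement of the Cantor set of the kind introduced by E.~K.~van Douwen
\cite{vD}. From A.~Avil\'es and P.~Koszmider \cite{AvK} we borrow the idea of predicting countable data, so as to
carry the small distances given by fragmentability to a limit point. We iterate this until high dimensional cubes
appear that are incompatible with the local structure of $\ell_1$.

Two matters remain open. We do not know if the $\Li$-constant in Theorem \ref{main}(b) can be taken close to
$1$, and we have no characterization of the subspaces of arbitrary Asplund $\Li$-spaces.

Section 2 collects the known facts that we need and describes the dual ball of a WCG Asplund space. Section 3
proves Theorem \ref{main}, and Section 4 gives the counterexample.

\section{Background and basic facts}

Banach spaces are real, $B_X$ is the closed unit ball, and $[\,\cdot\,]$ denotes the closed linear span. We use
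the following known results.

\begin{enumerate}
\item[(F1)] $X$ is \emph{Asplund} if its separable subspaces have separable duals. This is equivalent to the RNP of
$X^*$, and it passes to subspaces and quotients. It implies that $X$ and $X^*$ have the same density, and that every
non-empty weak$^*$ compact subset of $X^*$ has non-empty relatively open subsets of arbitrarily small diameter
\cite{DU,Fa}. If $X$ is Asplund and $\Omega$ is a probability space, then $L_2(\Omega;X)$ is Asplund with dual
$L_2(\Omega;X^*)$ \cite{DU,TU}. If every $x\in X$ attains its norm on a fixed norm-separable subset of $B_{X^*}$,
then $X^*$ is separable (Rod\'e; see \cite{Go}).

\item[(F2)] Weak$^*$ compact subsets of the dual of a WCG space are Eberlein compacta, and $C(K)$ is WCG when $K$ is
Eberlein \cite{AL}. A WCG Asplund space has a \emph{shrinking Markushevich basis} \cite[Chapter 6]{HMVZ}, that is, a
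biorthogonal system $(e_i,e_i^*)_{i\in I}$ with $[e_i]=X$ and $[e_i^*]=X^*$. We rescale it so that
$\nrm{e_i}=\nrm{e_i^*}=1$, retaining only that $e_i^*(e_j)\neq0$ exactly when $i=j$. Then $(x^*(e_i))_i$ and
$(e_i^*(x))_i$ belong to $c_0(I)$ for all $x^*$ and $x$.

\item[(F3)] $Y$ is $\Li$ if and only if $Y^*$ is $\mathcal L_1$. If $Y^*$ is $\lambda$-isomorphic to an $L_1$-space,
then $Y$ is $\mathcal L_{\infty,\lambda'}$ for all $\lambda'>\lambda$, by local reflexivity \cite{LR}. Complemented
subspaces of $\ell_1(\Gamma)$ are isomorphic to spaces $\ell_1(\Gamma')$ \cite{Ko}.

\item[(F4)] All our martingales are relative to sequences of finite $\sigma$-algebras. $X$ has the RNP if and only if
every $B_X$-valued martingale converges in $L_1$. Martingales with values in a weakly compact convex set always
converge in $L_1$ \cite{DU}. The RNP is a three space property \cite{CG}. An Asplund space with the RNP is somewhat
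reflexive. Indeed, each infinite dimensional subspace contains a boundedly complete basic sequence \cite{GM}, whose
span is the dual of a space with separable bidual, and such duals are somewhat reflexive \cite{JR}.
\end{enumerate}

We also need two standard lemmas.

\begin{lemma}\label{blocks}
Let $(e_i,e_i^*)_{i\in I}$ be a shrinking Markushevich basis of $X$. There is a partition of $I$ into countable sets
$I_\alpha$ such that every $x^*\in X^*$ lies in the closed span of the $e_i^*$ with $i$ in those $I_\alpha$ on which
$j\mapsto x^*(e_j)$ is not identically zero.
\end{lemma}

\begin{proof}
We use induction on $\mu=|I|$, the countable case being trivial. For each finite $F\subseteq I$ choose a countable
$F'\subseteq I$ such that $[e_i^*]_{i\in F'}$ is $1$-norming for $[e_i]_{i\in F}$. Take a continuous increasing chain
$(J_\xi)_{\xi\le\mu}$ from $\emptyset$ to $I$ of sets closed under $F\mapsto F'$, with $|J_\xi|<\mu$ for $\xi<\mu$.
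The coordinate projections $P_\xi$ onto $[e_i]_{i\in J_\xi}$ are contractive. The map $\xi\mapsto P_\xi^*x^*$ is norm
continuous for $x^*=e_i^*$, hence for all $x^*$. So $x^*$ lies in the closed span of the vectors
$(P_{\xi+1}-P_\xi)^*x^*$. Now apply the inductive hypothesis to the spaces $(P_{\xi+1}-P_\xi)X$, with the systems
indexed by $J_{\xi+1}\setminus J_\xi$.
\end{proof}

\begin{lemma}\label{sandwich}
Let $\pi:M\to K$ be a continuous surjection of compacta, $f\in C(M)$, and let $w:M\to[0,\infty)$ be lower
semicontinuous (l.s.c.). If $|f(x)-f(y)|\le w(x)+w(y)$ whenever $\pi x=\pi y$, then there is $g\in C(K)$ with
$\nrm g_\infty\le\nrm f_\infty$ and $|f-g\circ\pi|\le w$.
\end{lemma}

\begin{proof}
The upper semicontinuous function $k\mapsto\max_{\pi x=k}(f-w)(x)$ lies below the l.s.c.\ function
$k\mapsto\min_{\pi x=k}(f+w)(x)$. Insert a continuous function between them by the Kat\v etov--Tong theorem, and
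truncate it at $\pm\nrm f_\infty$.
\end{proof}

\subsection{Scattered approximation of the dual ball}
The next lemma contains all that the first step of the construction needs to know about $X$.

\begin{lemma}\label{tree}
Let $X$ be an infinite dimensional WCG Asplund space of density $\kappa$. There are a compact space $M$ with
$X\subseteq C(M)$ isometrically, continuous surjections $\pi_n:M\to K_n$ onto scattered Eberlein compacta of weight at
most $\kappa$, a set $J$, and maps $c_n:M\to\ell_\infty(J)$, for $n\geq 0$, such that:
\begin{enumerate}
\item[(1)] $K_0$ is a point, $\pi_n$ factors through $\pi_{n+1}$, and the maps $\pi_n$ together separate points.
\item[(2)] Every coordinate of $c_n$ belongs to $A_n:=\{g\circ\pi_n:g\in C(K_n)\}$.
\item[(3)] The functions $r_n(x):=\diam\{c_m(x):m\ge n\}$ satisfy $2^{-n}\le r_n\le2$ and tend to $0$ pointwise.
\item[(4)] $|f(x)-f(y)|\le r_n(x)+r_n(y)$ whenever $f\in B_X$ and $\pi_nx=\pi_ny$.
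\end{enumerate}
\end{lemma}

\begin{proof}
Fix $(e_i,e_i^*)$ and $(I_\alpha)$ as in Lemma \ref{blocks}, enumerate each $I_\alpha$, and let $I_{\alpha,n}$ consist
of its first $n$ elements (all of them, if there are fewer). Give $B:=B_{X^*}$ the weak$^*$ topology. For $x\in B$ and
$n\ge1$ put $u_{\alpha,n}(x)=\max_{i\in I_{\alpha,n}}|x(e_i)|$. Let $S_n$ be the set of sums of at most $n$ terms
$ae_i^*$, with $a\in\frac1{n!}\Z\cap[-n,n]$ and $i\in\bigcup_\alpha I_{\alpha,n}$. Let $S_n(x)$ be the finite set of
such sums that use only indices $\alpha$ with $u_{\alpha,n}(x)\ge1/n$. By Lemma \ref{blocks},
\[
\rho_n(x):=\dist(x,S_n(x))
\]
decreases to $0$.

The function $\rho_n$ is l.s.c. To see this, let $x_\iota\to x$ along an ultrafilter and $s_\iota\in S_n(x_\iota)$.
Along the ultrafilter the coefficients of $s_\iota$ are constant. Each of its indices $i$ is either constant, and
then the inequality $u_{\alpha,n}\ge1/n$ passes to $x$, or it leaves every finite set, and then $e_i^*\to0$ weak$^*$.
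So $s_\iota$ converges weak$^*$ to some $s\in S_n(x)$, and $\nrm{x-s}\le\lim\nrm{x_\iota-s_\iota}$.

For each non-zero $t\in S_n-S_n$ choose $f_t\in B_X$ with $t(f_t)\ge\frac34\nrm t$, and let $A(t)$ be the finite set of
all $\alpha$ such that $I_\alpha$ meets the support of $t$. Let $\Phi_n$ be the family of the continuous functions
\[
g_\alpha=(3n\,u_{\alpha,n}-1)^+,\qquad
g_t(x)=\frac{4\,x(f_t)}{\nrm t}\prod_{\alpha\in A(t)}\min\{1,g_\alpha(x)\}.
\]
At each point of $B$ only finitely many of them are non-zero. We check that
\begin{equation}\label{sep}
\text{if $|g(x)-g(y)|\le1$ for all $g\in\Phi_n$, then }\nrm{x-y}\le3\rho_n(x)+3\rho_n(y).
\end{equation}
Let $s\in S_n(x)$ and $s'\in S_n(y)$ be nearest points to $x$ and $y$, and put $t=s-s'$. The case $t=0$ is clear.
Otherwise, for $\alpha\in A(t)$ one of $g_\alpha(x),g_\alpha(y)$ is at least $2$, so both are at least $1$. Hence
$|(x-y)(f_t)|\le\nrm t/4$, and $\frac34\nrm t\le\frac14\nrm t+\rho_n(x)+\rho_n(y)$. This gives \eqref{sep}.

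Let $\Phi$ be the disjoint union of the $\Phi_n$, and define
\[
M=\{(x,a)\in B\times\Z^\Phi: |a_g-g(x)|\le\tfrac12\text{ for all }g\in\Phi\}.
\]
This is a compact space projecting onto $B$, so $X\subseteq C(M)$ isometrically. We regard $\rho_n$ as a function on
$M$. Let $\pi_n(x,a)$ be the restriction of $a$ to $\Phi_1\cup\dots\cup\Phi_n$, and let $K_n=\pi_n(M)$. Then (1) follows
from \eqref{sep}. The compact space $K_n$ consists of finitely supported integer vectors, so it is Eberlein, of weight
at most $\kappa$. It is scattered: by Baire's theorem, a non-empty closed subset has a non-empty relatively open part on
which the size of the support is bounded, and a point of that part with largest support is isolated in it.

For $f\in B_X$ and $n\geq1$, \eqref{sep} and Lemma \ref{sandwich} give $f_n\in A_n$ with $|f_n|\le1$ and
$|f-f_n|\le3\rho_n$. Put $f_0=0$. For $x\in M$ define $c_n(x)=(2^{-n},(f_n(x))_{f\in B_X})$. Then $c_n(x)$ converges in norm
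to $(0,(f(x))_{f\in B_X})$, and (2)--(4) follow.
\end{proof}

\section{The main result}

\begin{theorem}\label{main}
Let $X$ be an infinite dimensional WCG space of density $\kappa$. Then $X$ embeds isometrically into a WCG $\Li$-space
$Y$ of density $\kappa$ such that $Y/X$ has the Radon--Nikod\'ym property. Either of the following can be required in
addition.
\begin{enumerate}
\item[(a)] $Y$ is an $\mathcal L_{\infty,\lambda}$-space, for a prescribed $\lambda>1$.
\item[(b)] If $X$ is Asplund, then $Y^*\simeq\ell_1(\kappa)$. In this case $Y$ is Asplund, and $Y/X$ is Asplund and
somewhat reflexive.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item[(a)] For every $\lambda>1$ there is a somewhat reflexive WCG $\mathcal L_{\infty,\lambda}$-space of density
$\kappa$, with the RNP and with dual isomorphic to $\ell_1(\kappa)$. It contains neither $c_0$ nor $\ell_1$.
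\item[(b)] Every reflexive space of density $\kappa$ embeds isometrically into a somewhat reflexive $\Li$-space with the
RNP and with dual isomorphic to $\ell_1(\kappa)$.
\end{enumerate}
\end{corollary}

Both results come from the following two lemmas.

\begin{lemma}\label{first}
Every infinite dimensional WCG Asplund space $X$ of density $\kappa$ embeds isometrically into a WCG space $Z$ of density
$\kappa$ with $Z^*\simeq\ell_1(\kappa)$.
\end{lemma}

\begin{lemma}\label{second}
Let $X\subseteq Z$ be WCG spaces, with $Z$ infinite dimensional of density $\kappa$, and let $\lambda>1$. There is a WCG
space $Y$ of density $\kappa$, containing $X$ isometrically, such that $Y/X$ has the RNP and $Y^*$ is $\lambda$-isomorphic
to $Z^*\oplus_1L$ for some $L_1$-space $L$. If $Z$ is Asplund, $L$ can be taken of the form $\ell_1(\Gamma)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
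For Theorem \ref{main}(a) apply Lemma \ref{second}, with a constant smaller than $\lambda$, to $Z=C(B_{X^*})$, and use (F2)
and (F3). For Theorem \ref{main}(b) apply it to the space $Z$ of Lemma \ref{first}. Then $Y^*$ is isomorphic to an
$\ell_1$-space, so $Y$ is Asplund, and by (F1) the index set has cardinality $\kappa$. The rest follows from (F4).
For Corollary \ref{cor}(a) argue in the same way with $X=\{0\}$ and $Z=c_0(\kappa)$. Corollary \ref{cor}(b) follows from
Theorem \ref{main}(b) and (F4).
\end{proof}

We now prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{first}]
We use the notation of Lemma \ref{tree}. The functions $r_n$ are l.s.c.\ and decrease with $n$. For distinct $x,y\in M$ let
$n(x,y)$ be the largest $n$ with $\pi_nx=\pi_ny$, and put
\[
d(x,y)=r_{n(x,y)}(x)+r_{n(x,y)}(y),\qquad d(x,x)=0 .
\]
Then $d\le4$. Also $d$ is l.s.c.\ on $M^2$, being the supremum of the functions
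$1_{\{\pi_{n+1}x\ne\pi_{n+1}y\}}(r_n(x)+r_n(y))$. Since $c_l(x)=c_l(y)$ for $l\le n(x,y)$, we have
\begin{equation}\label{lip}
\nrm{c_l(x)-c_l(y)}\le d(x,y)\ \text{ for all }l,\qquad |r_l(x)-r_l(y)|\le d(x,y)\ \text{ for }l\le n(x,y).
\end{equation}
Let $H$ be the Banach space of all $f:M\to\R$ for which
\[
\nrm f:=\max\Big\{\nrm f_\infty,\ \sup_{x\ne y}\frac{|f(x)-f(y)|}{2\sqrt{d(x,y)}}\Big\}<\infty .
\]
If $f\in A_n$, then $f(x)=f(y)$ whenever $d(x,y)<2^{-n}$. So $C(K_n)$ maps boundedly into $H$, onto $A_n$. Let $Z$ be the
closure of $A:=\bigcup_nA_n$ in $H$. By (F2), $Z$ is WCG, of density at most $\kappa$.

\begin{claim}
$X\subseteq Z$ isometrically.
\end{claim}

\begin{pclaim}
For $f\in B_X$ we have $|f(x)-f(y)|\le d(x,y)\le2\sqrt{d(x,y)}$, so $X\subseteq H$ isometrically. Fix $f\in B_X$ and $\ep>0$. By
compactness there is $n$ such that $f$ oscillates by at most $\ep^2$ on each fibre of $\pi_n$. Lemma \ref{sandwich} gives
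$g\in A_n$ such that $h=f-g$ satisfies $|h|\le\min\{r_n,\ep^2\}$. If $n(x,y)\ge n$, then $h(x)-h(y)=f(x)-f(y)$. If $n(x,y)<n$,
then $r_n(x)+r_n(y)\le d(x,y)$. In both cases
\[
|h(x)-h(y)|\le\min\{d(x,y),2\ep^2\}\le\ep\sqrt{2d(x,y)} .
\]
Hence $\nrm h\le\max\{\ep,\ep^2\}$, and $f\in Z$.
\end{pclaim}

\begin{claim}\label{interp}
For $f\in B_H$ and a finite set $F\subseteq M$ there is $g\in A$ with $g=f$ on $F$ and $\nrm g\le3$.
\end{claim}

\begin{pclaim}
We may assume that $|F|\ge2$. Let $p,p'\in F$ be distinct, $n=n(p,p')$, and say $r_n(p)\ge r_n(p')$. For some $l,m\ge n$, a
coordinate $\varphi$ of $c_l-c_m$ satisfies $|\varphi(p)|\ge r_n(p)/2\ge d(p,p')/4$. Choose a clopen set $V\subseteq K_{n+1}$
containing $\pi_{n+1}p$ but not $\pi_{n+1}p'$, and put $h=(1_V\circ\pi_{n+1})\varphi\in A$. Then
$|h(p)-h(p')|\ge d(p,p')/4$. Moreover $|h(x)-h(y)|\le2d(x,y)$ for all $x,y$. This follows from $|h|\le r_n$ if $n(x,y)\le n$,
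and from \eqref{lip} if $n(x,y)>n$.

Let $d_0(x,y)$ be the maximum of $|h(x)-h(y)|$ over these finitely many functions $h$. It is a pseudometric, with $d_0\le2d$
on $M$ and $d_0\ge d/4$ on $F$. Take for $g$ the truncation at $\pm1$ of
$x\mapsto\min_{p\in F}\big(f(p)+4\sqrt{d_0(x,p)}\big)$.
\end{pclaim}

\begin{claim}\label{dense}
The evaluations $\delta_x$, $x\in M$, span a dense subspace of $Z^*$.
\end{claim}

\begin{pclaim}
The space $W=\{(x,y,t)\in M^2\times(0,4]:d(x,y)\le t\}$ is locally compact, because $d$ is l.s.c. For $f\in A$ the function
$\tilde f(x,y,t)=(f(x)-f(y))/(2\sqrt t)$ is continuous with compact support. So $f\mapsto(f,\tilde f)$ embeds $Z$
isometrically into $C(M)\oplus_\infty C_0(W)$. Approximating measures on $W$ by compactly supported ones, we see that the
functionals given by Radon measures $\nu$ on $M$ are norm dense in $Z^*$.

Fix such a $\nu$. As $K_n$ is scattered, $|\nu|$ is concentrated on countably many fibres $\pi_n^{-1}(k)$. Let $p_k$ minimize
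$r_n$ on $\pi_n^{-1}(k)$, so that $d(x,p_k)\le2r_n(x)$ on this fibre. Then
\[
\Big\|\nu-\sum_k\nu(\pi_n^{-1}(k))\,\delta_{p_k}\Big\|_{Z^*}\le2\int\sqrt{2r_n}\,d|\nu| ,
\]
which tends to $0$ by dominated convergence.
\end{pclaim}

\begin{claim}\label{part}
For $0<s\le2$ there are functions $\chi_v:M\to[0,1]$, at most two of them non-zero at each point, such that
$\sum_v\chi_v=1$ and
\begin{enumerate}
\item[(i)] $d(x,y)\le4s$ whenever $\chi_v(x)\chi_v(y)>0$;
\item[(ii)] $\sum_v|\chi_v(x)-\chi_v(y)|\le4d(x,y)/s$ for all $x,y$.
\end{enumerate}
For $s=2$ there is only one non-zero function.
\end{claim}

\begin{pclaim}
Given $x$, put $\tau_0=0$, and let $\tau_{i+1}$ be the least $m>\tau_i$ with $\diam\{c_l(x):\tau_i\le l\le m\}>s$. Since
$(c_l(x))_l$ converges, there is a last such time $\tau_N$, and $r_{\tau_N}(x)\le s$. For $s=2$ we have $N=0$. Which of the
numbers $0,\dots,m$ are among the $\tau_i$ depends only on $\pi_mx$. Let $v_i=\pi_{\tau_i}x$, a point of the disjoint union
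$T$ of the $K_n$. For $1\le i\le N$ let $\sigma_i(x)=\min\{1,r_{\tau_i-1}(x)/s\}$. Define $\chi(x)=(\chi_v(x))_{v\in T}\in\ell_1(T)$
by
\[
\chi(x)=e_{v_0}+\sum_{i=1}^N\sigma_i(x)(e_{v_i}-e_{v_{i-1}}).
\]
For $i<N$ we have $\sigma_i(x)=1$. So for $N\ge1$, $\chi(x)=\sigma_N(x)e_{v_N}+(1-\sigma_N(x))e_{v_{N-1}}$.

If $\sigma_N(x)<1$, then $r_{\tau_{N-1}}(x)\le s+r_{\tau_N-1}(x)\le2s$. Thus, for $v\in K_m$, the inequality $\chi_v(x)>0$
implies $\pi_mx=v$ and $r_m(x)\le2s$. This proves (i).

For (ii) we may assume that $0<d(x,y)<s$. Let $m=n(x,y)$. The times $\tau_0,\dots,\tau_j$ not exceeding $m$, and the points
$v_0,\dots,v_j$, are the same for $x$ and $y$. The corresponding coefficients $\sigma_i$ equal $1$ for $i<j$, and for $i=j$
they differ by at most $d(x,y)/s$, by \eqref{lip}. Since $r_m(x)<s$, the point $x$ has at most one further time, and its
coefficient is at most $r_m(x)/s$. The same holds for $y$. Adding these bounds gives (ii).
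\end{pclaim}

Let $(\chi^k_v)_v$ be the non-zero functions given by Claim \ref{part} for $s=2\cdot4^{-k}$, $k\ge0$. Choose points $p^k_v$
with $\chi_v^k(p_v^k)>0$, and let $p^0$ be the only one with $k=0$. Let $\Xi$ consist of a symbol $*$ and of the triples
$(k,v,w)$ with $\chi_v^{k+1}\chi_w^k\not\equiv0$. Define $V:\ell_1(\Xi)\to Z^*$ by
\[
Ve_*=\delta_{p^0},\qquad Ve_{k,v,w}=2^k(\delta_{p_v^{k+1}}-\delta_{p_w^k}).
\]
Applying (i) at a point where both functions are positive, we get $\nrm V\le9$. For $x\in M$ put
\[
u(x)=e_*+\sum_{k,v,w}2^{-k}\chi_v^{k+1}(x)\chi_w^k(x)\,e_{k,v,w}\in\ell_1(\Xi).
\]
Then $\nrm{u(x)}\le3$, and by (ii)
\[
\nrm{u(x)-u(y)}\le\sum_{k\ge0}2^{-k}\min\{2,10\cdot4^kd(x,y)\}\le C\sqrt{d(x,y)}
\]
for an absolute constant $C\ge3$. So $x\mapsto\langle u(x),a\rangle$ lies in $CB_H$ for each $a\in B_{\ell_\infty(\Xi)}$. By Claim
\ref{interp}, $\nrm{\sum t_iu(x_i)}\le3C\nrm{\sum t_i\delta_{x_i}}_{Z^*}$ for all finite sums. By Claim \ref{dense},
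$\delta_x\mapsto u(x)$ extends to an operator $U:Z^*\to\ell_1(\Xi)$. The series for $Vu(x)$ telescopes in $k$, and by (i)
\[
VU\delta_x=\lim_k\sum_v\chi_v^k(x)\delta_{p_v^k}=\delta_x .
\]
Hence $Z^*$ is isomorphic to a complemented subspace of $\ell_1(\Xi)$. By (F3) and (F1), $Z^*\simeq\ell_1(\kappa)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{second}]
Write $\lambda=(1+\theta)/(1-\theta)$ with $0<\theta<1$. We define recursively Eberlein compacta $\Delta_n$, $n\ge1$, possibly
empty, of weight at most $\kappa$, and the WCG spaces
\[
F_0=Z,\qquad F_n=F_{n-1}\oplus_\infty C(\Delta_n).
\]
We regard $X\subseteq F_0\subseteq F_1\subseteq\cdots$ and $F_0^*\subseteq F_1^*\subseteq\cdots$ by adding zero coordinates, and we
identify $\gamma\in\Delta_n$ with its Dirac measure. The completion of $\bigcup_nF_n^*$ is $G=Z^*\oplus_1L$, where
$L=(\bigoplus_nC(\Delta_n)^*)_{\ell_1}$ is an $L_1$-space. Along with $\Delta_n$ we choose the following objects.

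\smallskip
\noindent\emph{Vectors.} Let $C_0\subseteq Z$ be an absolutely convex weakly compact set with $[C_0]=Z$ and $[C_0\cap X]=X$. Let $C_n$
be the product of $C_{n-1}$ with an absolutely convex weakly compact set generating $C(\Delta_n)$. Put $V_n=B_{F_n}\cap nC_n$. For each
$m$, the set $B_{F_m}\cap\bigcup_{n\ge m}V_n$ is dense in $B_{F_m}$. Likewise $B_X\cap\bigcup_nV_n$ is dense in $B_X$.

\smallskip
\noindent\emph{Functionals.} In general, let $\mathcal B_n$ be the set of all $b\in\theta B_{F_{n-1}^*}$ that vanish on $X$. If $Z$ is
Asplund we take a smaller set. Then $Z/X$ is WCG and Asplund. Let $P\subseteq Z^*$ consist of $0$ and the normalized functionals of a
shrinking Markushevich basis of $Z/X$; this is a scattered weak$^*$ compact set. Let $\mathcal B_n$ be the set of all elements of
$\theta B_{F_{n-1}^*}$ of the form
\[
\sum_{i=1}^na_ip_i,\qquad a_i\in\tfrac1{n!}\Z\cap[-n,n],\quad p_i\in P\cup\Delta_1\cup\dots\cup\Delta_{n-1}.
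\]
It is scattered if $\Delta_1,\dots,\Delta_{n-1}$ are. In both cases the sets $\mathcal B_n$ increase, contain $0$, and are Eberlein compacta
in the weak$^*$ topology.

\smallskip
\noindent\emph{The set $\Delta_n$.} Suppose that operators $J_{l,m}:F_l\to F_m$ have been defined for $l\le m<n$, with $J_{l,l}$ the
identity. Let $\Delta_n$ consist of the tuples $\gamma=(n_0,\dots,n_k;b_1,\dots,b_k)$ such that
$1\le k\le n_0<n_1<\dots<n_k=n$, $b_i\in\mathcal B_{n_i}$, and
\begin{equation}\label{small}
|b_i(J_{l,n_i-1}v)|\le\theta\,2^{-n_{i-1}}\qquad(1\le i\le k,\ l\le n_{i-1},\ v\in V_l).
\end{equation}
This is a closed subset of a finite disjoint union of finite products of sets $\mathcal B_m$, hence an Eberlein compactum. Write
$\gamma|j=(n_0,\dots,n_j;b_1,\dots,b_j)\in\Delta_{n_j}$ for $1\le j\le k$, and let $\gamma|0$ be the zero functional. The functional
$c_\gamma^*=\gamma|(k-1)+b_k\in F_{n-1}^*$ depends weak$^*$ continuously on $\gamma$. For $l<n$ define
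\[
J_{l,n}v=\big(J_{l,n-1}v,\ (c_\gamma^*(J_{l,n-1}v))_{\gamma\in\Delta_n}\big).
\]
This completes the recursion.

\smallskip
Put $\Gamma=\bigcup_n\Delta_n$. If $Z$ is Asplund, every $\Delta_n$ is scattered, and so $L=\ell_1(\Gamma)$. In both cases
$\bigcup_n\mathcal B_n$ is norm dense in the set of elements of $\theta B_G$ that vanish on $X$.

Let $J_lv\in Z\times\prod_nC(\Delta_n)$ be the common extension of the vectors $J_{l,n}v$. Suppose that $y=J_lv$ with $v\in V_l$, that
$\gamma$ is as above, and that $1\le j\le k$ and $n_j>l$. Then \eqref{small} gives
\begin{equation}\label{analysis}
\big|\gamma(y)-(\gamma|(j-1))(y)-b_j(y)\big|=\Big|\sum_{i>j}b_i(y)\Big|\le\theta\,2^{1-n_j}.
\end{equation}
Taking the least such $j$, we get by induction on $n$ that $\nrm{J_{l,n}v}\le1+\theta\lambda+\theta=\lambda$. We can therefore define
\[
Y=\Big[\,\bigcup_lJ_lV_l\Big]\subseteq Z\oplus_\infty\ell_\infty(\Gamma).
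\]
All the functionals $c_\gamma^*$ vanish on $X$, so $J_lx=(x,0)$ for $x\in X$. Hence $X\subseteq Y$ isometrically.

\begin{claim}\label{dual}
The natural map $G\to Y^*$ is onto, and $\lambda^{-1}\nrm g_G\le\nrm g_{Y^*}\le\nrm g_G$ for $g\in G$.
\end{claim}

\begin{pclaim}
The image of $\lambda B_Y$ in $F_m$ contains a dense subset of $B_{F_m}$. This gives the inequalities, and so $G$ is a closed subspace of
$Y^*$. Let $K$ be the weak$^*$ closure of $\Gamma$ in $Y^*$. Consider the absolutely convex weak$^*$ compact sets
$D_m=B_{F_m^*}+\theta B_{Y^*}$.

We check that $K\subseteq\bigcup_mD_m$. Let $\gamma\in\Gamma$ converge to $y^*$ along an ultrafilter. If the last entry $n_k$ of $\gamma$ is
bounded along the ultrafilter, then $y^*\in\Delta_m$ for some $m$. Otherwise there is a least $j\ge1$ such that $n_j\to\infty$. Indeed,
either $n_1\to\infty$, or else $k\le n_0$ is constant along the ultrafilter. Now $\gamma|(j-1)$ is zero or converges in some $\Delta_m$, while
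$b_j$ converges weak$^*$ in $\theta B_{Y^*}$. By \eqref{analysis}, $y^*$ is the sum of these two limits.

Since $Y\subseteq Z\oplus_\infty C(K)$ isometrically, each $y^*\in B_{Y^*}$ is given by some $z^*\in Z^*$ and a Radon measure $\nu$ on $K$ with
$\nrm\nu\le1$. Partition $K$ into Borel sets $E_m\subseteq D_m$. The functional given by $\nu|_{E_m}$ belongs to $|\nu|(E_m)D_m$. It follows that
$\dist(y^*,G)\le\theta<1$. By Riesz's lemma, $G=Y^*$.
\end{pclaim}

On $V_l$ the map $J_l$ is bounded, and its composition with each element of $\bigcup_nF_n^*$ is weakly continuous. By Claim \ref{dual}, it is
weakly continuous on $V_l$. So $J_lV_l$ is weakly compact, and $Y$ is WCG of density at most $\kappa$. The density is $\kappa$ because $Z$ is a
quotient of $Y$.

It remains to show that $Y/X$ has the RNP. Let $W_m$ be the closed absolutely convex hull of the image of $\bigcup_{l\le m}J_lV_l$ in $Y/X$. It is
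weakly compact by Krein's theorem. The functionals $\gamma$, $c_\gamma^*$ and $b\in\mathcal B_n$ vanish on $X$, so they act on $Y/X$.

\begin{claim}\label{gain}
Let $w\in B_{Y/X}$, $m\geq1$ and $\ep>0$. For all large $n$ we have $|(\gamma-c_\gamma^*)(w)|\le\ep$ for every $\gamma\in\Delta_n$, and there is
$b\in\mathcal B_n$ with
\[
\sup_{W_m}|b|\le\theta2^{-m},\qquad b(w)\ge\frac\theta\lambda\dist(w,2^mW_m)-\ep .
\]
\end{claim}

\begin{pclaim}
The functionals $\gamma-c_\gamma^*$, $\gamma\in\Delta_n$, have norm at most $3$ and vanish on $J_lV_l$ when $n>l$. This gives the first
assertion. By the Hahn--Banach theorem there is $y^*\in B_{(Y/X)^*}$ with
\[
y^*(w)\ge\dist(w,2^mW_m)+2^m\sup_{W_m}|y^*| .
\]
In particular $\sup_{W_m}|y^*|\le2^{-m}$. By Claim \ref{dual}, $(\theta/\lambda)y^*\in\theta B_G$. Since $\lambda>1$, any sufficiently good norm
approximation $b\in\bigcup_n\mathcal B_n$ of this functional has the required properties.
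\end{pclaim}

Let $(f_t,\mathcal F_t)_{t\ge0}$ be a martingale in $B_{Y/X}$, and put
\[
\delta=\inf_m\sup_t\ \E\dist(f_t,2^mW_m).
\]
By convexity, the expectations increase with $t$. Suppose that $\delta>0$. Let $\ep=\theta\delta/(8\lambda)$, fix an integer $k>1/\ep$, and put
$n_0=k$, $t_0=0$ and $\gamma_0=0$. For $i=1,\dots,k$ choose $t_i>t_{i-1}$ such that $\E\dist(f_{t_i},2^mW_m)\ge\delta/2$, where $m=n_{i-1}$. Then
choose $n_i>n_{i-1}$ so that Claim \ref{gain} holds with $n=n_i$ for each of the finitely many values of $f_{t_i}$. It provides an
$\mathcal F_{t_i}$-measurable function $b_i$ with values in $\mathcal B_{n_i}$ satisfying \eqref{small}. Thus
$\gamma_i=(n_0,\dots,n_i;b_1,\dots,b_i)$ is an $\mathcal F_{t_i}$-measurable function with values in $\Delta_{n_i}$. By the martingale property,
\[
\E\,\gamma_i(f_{t_i})\ge\E\,\gamma_{i-1}(f_{t_i})+\E\,b_i(f_{t_i})-\ep\ge\E\,\gamma_{i-1}(f_{t_{i-1}})+2\ep .
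\]
So $\E\,\gamma_k(f_{t_k})\ge2k\ep>1$, which is absurd. Hence $\delta=0$.

Given $\ep>0$, there are therefore a weakly compact convex set $W$ and $\mathcal F_t$-measurable functions $g_t$ with values in $W$ such that
$\E\nrm{f_t-g_t}\le\ep$ for all $t$. On each atom of $\mathcal F_s$ let $h_s$ be the weak limit of $\E(g_t\mid\mathcal F_s)$ as $t$ runs along a
fixed free ultrafilter. Then $(h_s)$ is a martingale in $W$, and $\E\nrm{f_s-h_s}\le\ep$ for all $s$. By (F4), $(h_s)$ converges in $L_1$. As $\ep$ is
arbitrary, $(f_s)$ is Cauchy in $L_1$.
\end{proof}

\section{A counterexample for general Asplund spaces}

\begin{theorem}\label{counter}
There is an Asplund space $X$ of density $\cc$ that is not isomorphic to a subspace of any Asplund $\Li$-space. In particular, $X$ embeds into no
space whose dual is isomorphic to some $\ell_1(\Gamma)$.
\end{theorem}

For a compact set $Q\subseteq\ell_1$ and $g:Q\to\R$ write
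\[
|g|_Q=\max\Big\{\nrm g_\infty,\ \sup_{x\ne y}\frac{|g(x)-g(y)|}{\nrm{x-y}^{1/2}}\Big\}.
\]
Composing with a $1$-Lipschitz map does not increase this norm. For a finite or summable sequence $\delta$ in $[0,1]$ let
$R(\delta)=\prod_j[0,\delta_j]\subseteq\ell_1$. For a $0$--$1$ sequence $b$ of the same length, $b\delta=(b_j\delta_j)_j$ is a vertex of this
compact box. Let $b^{(j)}$ be $b$ with its $j$th digit changed, and write $\partial_ja(b)=a(b^{(j)})-a(b)$. Expectations on cubes are taken with
respect to the uniform product measure. The obstruction comes from the following inequality.

\begin{lemma}\label{cube}
Let $\delta\in[0,1]^h$ with $D=\sum_j\delta_j\ge2$, and let $F_b(x)=(1-\nrm{x-b\delta})^+$ for $x\in R(\delta)$. For every $a:\{0,1\}^h\to\R$,
\[
(D-2)\,\big|\E_b\,a(b)F_b\big|_{R(\delta)}\le2\sum_j\delta_j\,\E|\partial_ja|+6\,\E|a| .
\]
\end{lemma}

\begin{proof}
Let $A_x=\{b:F_b(x)>0\}$. We have $0\le F_b\le1$ and $|F_b(x)-F_b(y)|\le\nrm{x-y}^{1/2}$. So the norm on the left is at most
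$2\max_x\E(1_{A_x}|a|)$. If $c\in A_x$, then $A_x\subseteq A:=\{b:\sum_{b_j\ne c_j}\delta_j\le2\}$. For $b\in A$ we have
$\sum_{b_j=c_j}\delta_j\ge D-2$, and therefore
\[
(D-2)\,\E(1_A|a|)\le\sum_j\delta_j\,\E|\partial_ja|+\E_b\,1_A(b)\sum_{j:\,b_j=c_j}\delta_j|a(b^{(j)})| .
\]
After a change of variables the last term is $\E_b\,|a(b)|\sum\delta_j$, where the sum is over those $j$ with $b_j\neq c_j$ and $b^{(j)}\in A$. If
there is such a $j$, then $\sum_{b_i\ne c_i}\delta_i\le3$. So the last term is at most $3\,\E|a|$.
\end{proof}

\subsection{The space}
Let $\mathcal C$ be the Cantor set, with its usual topology and with a well-ordering $\prec$ of type $\cc$. Let $\Sigma$ be the countable set of
finite sequences of rationals in $[0,1]$, including the empty one, for which $R(\delta)$ is a point. A \emph{chart} is a triple $(\delta,s,p)$,
where $\delta\in\Sigma$, $s\in\mathcal C$, and $p:\ell_1\to R(\delta)$ is $1$-Lipschitz. There are $\cc$ countable sets of charts. Assign such a set
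$\tau_r$ to each $r\in\mathcal C$, so that each one is assigned $\cc$ times. Let $T_r$ be the set of all $\delta\in\Sigma$ such that $r$ is an
accumulation point of $\{s:(\delta,s,p)\in\tau_r\text{ for some }p\}$.

Call $r$ \emph{active} if all the points $s$ occurring in $\tau_r$ precede $r$, and there is a summable sequence $\beta=(\beta_n)_{n\ge1}$ such that
for all $n\ge0$
\begin{equation}\label{greedy}
\beta|n\in T_r,\qquad\text{and}\qquad t\le2\beta_{n+1}\ \text{ whenever }\ (\beta|n,t)\in T_r .
\end{equation}
Here $\beta|n=(\beta_1,\dots,\beta_n)$. We define by $\prec$-recursion a compact set $Q_r\subseteq\ell_1$, a countable closed set
$U_r\subseteq\mathcal C$ with $\prec$-largest element $r$, and $1$-Lipschitz maps $q_{s,r}:Q_s\to Q_r$ for $s\in U_r$, with $q_{r,r}$ the identity.

If $r$ is not active, let $Q_r=\{0\}$ and $U_r=\{r\}$. If $r$ is active, fix $\beta$ as above and let $Q_r=[0,1]\times R(\beta)$. Choose charts
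$(\beta|n,r_n,p_n)\in\tau_r$, $n\ge1$, with the $r_n$ distinct and converging to $r$. Choose pairwise disjoint clopen sets $O_n\ni r_n$ that avoid
$r$ and have diameters tending to $0$. Let $(t_n)$ list each rational of $[0,1]$ infinitely often. Put
\[
U_r=\{r\}\cup\bigcup_n(U_{r_n}\cap O_n),\qquad q_n(x)=(t_n,p_n(x),0,0,\dots)\in Q_r\quad(x\in Q_{r_n}),
\]
and $q_{s,r}=q_n\circ q_{s,r_n}$ for $s\in U_{r_n}\cap O_n$.

Consider the families $f=(f_s)_{s\in\mathcal C}$ of functions $f_s:Q_s\to\R$, with the norm $\nrm f=\sup_s|f_s|_{Q_s}$. For a Lipschitz function
$g$ on $Q_r$, let $g^r$ be the family with $(g^r)_s=g\circ q_{s,r}$ for $s\in U_r$, and $(g^r)_s=0$ otherwise. Then $\nrm{g^r}=|g|_{Q_r}$. Let $X_0$
be the linear span of all the $g^r$, and let $X$ be its closure. The density of $X$ is $\cc$, since $X_0$ has cardinality $\cc$ and the vectors $1^r$
are $1$-separated.

\begin{lemma}\label{asplund}
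\begin{enumerate}
\item[(a)] For $f\in X_0$ and $s\in\mathcal C$ we have $f_u=f_s\circ q_{u,s}$ for all $u\in U_s$ close enough to $s$.
\item[(b)] $X$ is Asplund.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We treat $f=g^r$ by induction on $r$. The case $s=r$ is the definition. If $s\notin U_r$, then $f$ vanishes near $s$. If $s\in U_{r_n}\cap O_n$,
then $f$ agrees with $(g\circ q_n)^{r_n}$ on $O_n$, and the inductive hypothesis applies.

(b) Every sequence in $U_r$ has a subsequence $(s_k)$ converging to some $s\in U_r$ with all $s_k\in U_s$. This follows by induction on $r$: either
infinitely many terms lie in one set $U_{r_n}\cap O_n$, or the sequence converges to $r$. For such a subsequence, (a) gives
$\limsup_k|f_{s_k}|_{Q_{s_k}}\le|f_s|_{Q_s}$ for $f\in X_0$, and hence for $f\in X$.

If $f\in X$ is non-zero, the set of all $s$ with $|f_s|_{Q_s}\ge\nrm f/2$ is covered by finitely many sets $U_r$. It follows that
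$\nrm f=|f_s|_{Q_s}$ for some $s$. As $f_s$ is a limit of Lipschitz functions, its H\"older quotients tend to $0$ at the diagonal. So $f$ attains its
norm at one of the functionals
\[
f\mapsto\pm f_s(x),\qquad f\mapsto\frac{f_s(x)-f_s(y)}{\nrm{x-y}^{1/2}}\qquad(x,y\in Q_s,\ x\ne y).
\]
For fixed $s$ these form a norm-separable subset of $B_{X^*}$. A separable subspace of $X$ is supported on countably many $s$, so its dual is separable
by (F1).
\end{proof}

\subsection{Proof of Theorem \ref{counter}}
Suppose that $X$ embeds into an Asplund $\Li$-space $Y$. After renorming $Y$ we may assume that $X\subseteq Y$ isometrically. By (F3), $Y^*$ is
$\mathcal L_{1,\lambda}$ for some $\lambda$. Put $\eta=1/(4\lambda)$. Call a chart $(\delta,s,p)$, with $\delta$ of length $h$, \emph{good} if there is
$\mu:\{0,1\}^h\to B_{Y^*}$ such that
\begin{enumerate}
\item[(G1)] $\mu(b)(f)=g(b\delta)$ for all $b$, whenever $f\in X_0$, $g$ is Lipschitz on $R(\delta)$, and $f_s=g\circ p$ on $Q_s$;
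\item[(G2)] $\E\nrm{\partial_j\mu}\le\eta$ for $1\le j\le h$.
\end{enumerate}
Let $S(\delta)$ be the set of all $s$ for which some chart $(\delta,s,p)$ is good. Extending an evaluation functional from $X$ to $Y$ shows that
$S(\emptyset)=\mathcal C$. Adding a dummy variable shows that $S(\delta)\subseteq S((\delta,0))$.

\begin{claim}\label{bounded}
If $S(\delta)\ne\emptyset$, then $D:=\sum_j\delta_j\le12\lambda+4$.
\end{claim}

\begin{pclaim}
We may assume that $D\ge2$. Let $(\delta,s,p)$ be good, with witness $\mu$. There are finitely many $y_i^*\in B_{Y^*}$ such that
$\sum|a_i|\le\lambda\nrm{\sum a_iy_i^*}$ for all scalars, and whose span contains the values of $\mu$. Write $\mu(b)=\sum_ia_i(b)y_i^*$. Let
$f^b=(F_b\circ p|_{Q_s})^s$, with $F_b$ as in Lemma \ref{cube}. By (G1), $\mu(b)(f^b)=1$. Hence
\[
1=\sum_iy_i^*\big(\E_b\,a_i(b)f^b\big)\le\sum_i\big|\E_b\,a_i(b)F_b\big|_{R(\delta)} .
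\]
Lemma \ref{cube} and (G2) give $D-2\le2\lambda\eta D+6\lambda=D/2+6\lambda$.
\end{pclaim}

Choose a countable set $\tau$ of good charts such that, for each $\delta\in\Sigma$, the points $s$ that occur with $\delta$ in $\tau$ are dense in
$S(\delta)$. Since $\cc$ has uncountable cofinality, there are $\cc$ points $r$ with $\tau_r=\tau$ that come after all the points occurring in $\tau$.
Each of the countably many sets $S(\delta)$ has only countably many isolated points. So we can fix such an $r$ that is not an isolated point of any
$S(\delta)$.

The set $T_r$ consists of those $\delta$ for which $r$ is an accumulation point of $S(\delta)$. It contains $\emptyset$ and is closed under appending
$0$. We can therefore choose recursively a sequence satisfying \eqref{greedy}, and it is summable by Claim \ref{bounded}. Thus $r$ is active. Let
$\beta$, $r_n$, $p_n$ and $q_n$ be the objects attached to $r$ in the construction.

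Let $\Omega=\{0,1\}^\N$. Let $\mathcal M$ be the set of pairs $(t,\mu)\in[0,1]\times L_2(\Omega;Y^*)$ such that $\nrm{\mu(b)}\le1$ a.e.,
$\E\nrm{\partial_j\mu}\le\eta$ for all $j$, and, for each $f\in X_0$,
\begin{equation}\label{lift}
\mu(b)(f)=f_r(t,b\beta)\quad\text{for almost every }b .
\end{equation}
These conditions are closed when $L_2(\Omega;Y^*)=L_2(\Omega;Y)^*$ has its weak$^*$ topology, so $\mathcal M$ is compact.

\begin{claim}\label{new}
There are a rational $\ep>0$ and pairs $(t,\mu^0),(t+\ep,\mu^1)\in\mathcal M$ with $\E\nrm{\mu^0-\mu^1}\le\eta$.
\end{claim}

\begin{pclaim}
We first show that $\mathcal M$ projects onto $[0,1]$. Let $\mu_n$ witness that $(\beta|n,r_n,p_n)$ is good, and regard it as a function on $\Omega$ of
the first $n$ digits. For $f\in X_0$, Lemma \ref{asplund}(a) gives $f_{r_n}=f_r\circ q_n$ for large $n$. By (G1), for these $n$,
\[
\mu_n(b)(f)=f_r(t_n,b_1\beta_1,\dots,b_n\beta_n,0,0,\dots).
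\]
Let $t\in[0,1]$ be rational. Along those $n$ with $t_n=t$, the right side converges uniformly to $f_r(t,b\beta)$. So $(t,\mu)\in\mathcal M$ for any
weak$^*$ cluster point $\mu$ of this subsequence. By compactness, the projection is onto.

Let $\mathcal M'\subseteq\mathcal M$ be a minimal closed set projecting onto $[0,1]$. By (F1), it has a non-empty relatively open subset $V$ whose second
coordinates form a set of $L_2$-diameter at most $\eta$. By minimality, the projection of $\mathcal M'\setminus V$ is a proper closed subset of $[0,1]$.
Hence the projection of $V$ contains an interval, and the claim follows.
\end{pclaim}

As $\beta$ is summable, we can fix $n$ with $2\beta_{n+1}<\ep$. Put $\delta=(\beta|n,\ep)$. Write the points of $\ell_1$ as $(x_0,x_1,\dots)$, and let
$p(x)$ be the coordinatewise nearest point of $R(\delta)$ to $(x_1,\dots,x_n,x_0-t)$. The map $p$ is $1$-Lipschitz, and
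\[
p(t+i\ep,b\beta)=(b_1\beta_1,\dots,b_n\beta_n,i\ep)\qquad(b\in\Omega,\ i=0,1).
\]
Define $\mu(b_1,\dots,b_n,i)=\E(\mu^i\mid b_1,\dots,b_n)$. Then \eqref{lift} gives (G1) for the chart $(\delta,r,p)$. Conditional expectations are
contractive, so (G2) holds for $j\le n$ by the definition of $\mathcal M$, and for $j=n+1$ by Claim \ref{new}. Thus $r\in S(\delta)$. On the other hand,
\eqref{greedy} shows that $\delta\notin T_r$. So $r$ is an isolated point of $S(\delta)$, contrary to its choice. \qed

\end{document}
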